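# Bernstein's inequality for symmetric Markov processes, by cutting the path in the middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Guillin and Wu proved Bernstein's inequality, with the exact asymptotic variance, for time averages of unbounded observables of a symmetric Markov process. We give a short proof with the same hypotheses and constants. We differentiate the moment generating function in time by inserting a short interval in the middle of the path. The derivative can then be read off from the definition of the Dirichlet form. No theory of Schrödinger semigroups, convex duality or large deviations is needed. We also correct their supplementary statement for processes without a spectral gap.

## 1. The theorem

Let $(X_t)$ be a càdlàg Markov process on a Polish space. Assume that its semigroup $(P_t)$ is symmetric and strongly continuous on $L^2(\mu)$, where $\mu$ is a probability measure, and let $L$ be its generator. The symbols $\mathbb P,\mathbb E$ without subscript refer to $X_0\sim\mu$. The Dirichlet form is

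$$
\mathcal E(h)=\lim_{\delta\downarrow0}\frac1{2\delta}\,\mathbb E\big(h(X_\delta)-h(X_0)\big)^2\in[0,\infty],\qquad h\in L^2(\mu). \tag{1}
$$

This is the usual form: the limit is $\|\sqrt{-L}\,h\|_2^2$ on the domain of $\sqrt{-L}$ and $+\infty$ elsewhere [9, Lemma 1.3.4]. By (1), adding a constant to $h$ does not change $\mathcal E(h)$, and composing $h$ with a 1-Lipschitz map does not increase it. Put $I(\nu)=\mathcal E(\sqrt{d\nu/d\mu})$, with $I(\nu)=\infty$ if $\nu\not\ll\mu$.

Throughout, $g\in L^1(\mu)$ and $\mu(g)=0$. We write

$$
S_t=\int_0^t g(X_s)\,ds,\qquad \sigma^2=\lim_{t\to\infty}\frac{\mathbb E S_t^2}{t}.
$$

We say that $\mathrm B(v,M)$ holds if, for every initial law $\beta\ll\mu$ and all $t,u>0$,

$$
\mathbb P_\beta\Big(\frac{S_t}{t}>\sqrt{2vu}+Mu\Big)\le\Big\|\frac{d\beta}{d\mu}\Big\|_2\,e^{-tu}.
$$

This is the sharp form of Bernstein's inequality. Indeed, $r=\sqrt{2vu}+Mu$ means

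$$
u=\frac{2r^2}{(\sqrt v+\sqrt{v+2Mr}\,)^2}\ \ge\ \frac{r^2}{2(v+Mr)}.
$$

The following statement collects the main results of [1]. Cases (a)–(f) are, in order, its Proposition 2.5 and Theorems 3.1, 4.1, 5.1, 2.6 and 3.5.

**Theorem 1 (Gao–Guillin–Wu).** *Assume the Poincaré inequality $\operatorname{Var}_\mu(h)\le c_P\mathcal E(h)$. Except in case (f), assume $g\in L^2(\mu)$. In each case below, $\sigma^2$ exists and is finite, $\mathrm B(\sigma^2,M)$ holds, and*

$$
\nu(g)\le\sqrt{2\sigma^2I(\nu)}+M\,I(\nu) \tag{2}
$$

*for every probability measure $\nu$ with $\nu(|g|)$ and $I(\nu)$ finite.*

**(a) Bounded observables.** If $g$ is bounded above, take $M=c_P\|g^+\|_\infty$.

**(b) Log-Sobolev inequality.** Suppose that $\operatorname{Ent}_\mu(h^2)\le2c_{LS}\mathcal E(h)$ for all $h$, and that $\Lambda(s)=\log\mu(e^{sg})$ is finite for some $s>0$. Take
$$M=\inf_{s>0}\frac{c_P\Lambda(s)+2c_{LS}}{s}.$$

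**(c) Lyapunov function.** Let $U\ge1$ be measurable and in the extended domain of $L$. This means that, for a measurable function denoted $LU$, the process $U(X_t)-U(X_0)-\int_0^tLU(X_s)\,ds$ is well defined and has a version $N_t$ that is a local $\mathbb P$-martingale. Suppose that $-LU/U\ge\phi-b$ and $g^+\le K\phi$ almost everywhere, for a function $\phi>0$ and constants $b,K\ge0$. Take
$$M=K(1+bc_P).$$

**(d) Poisson equation.** Suppose that $\mathcal E(f,h)=\mu(\Gamma(f,h))$, where $\Gamma=\Gamma_0+\Gamma_1$ is a sum of symmetric nonnegative bilinear forms, $\Gamma_0$ obeys the chain rule, and
$$\Gamma_1(f,h)(x)=\tfrac12\int(f(y)-f(x))(h(y)-h(x))\,J(x,dy)$$
with $\mu(dx)J(x,dy)$ symmetric. Let $G$ solve $-LG=g$ in $L^2(\mu)$. If $\gamma=\|\Gamma(G,G)\|_\infty$ is finite, take
$$M=2\sqrt{c_P\gamma}.$$

**(e) Transportation inequality.** Let $T_c$ be the optimal transport cost for a lower semicontinuous cost $c\ge0$ with $c(x,x)=0$. Suppose that $\alpha(T_c(\nu,\mu))\le I(\nu)$ for all $\nu$, where $\alpha$ is nondecreasing and its right inverse $\alpha^{-1}$ is concave with $\alpha^{-1}(0)=0$. If $g^*(y)=\sup_x(g(x)-c(x,y))$ is in $L^1(\mu)$, take
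$$M=c_P\,\mu(g^*)+c_P\,\alpha^{-1}(1/c_P).$$

**(f) $\Phi$-Sobolev inequality.** Let $\Phi$ be a Young function and $\tilde\Phi(x)=\Phi(x^2)$, with conjugates $\Psi$ and $\tilde\Psi$. Write $\|\cdot\|_\Phi$ for the Orlicz norm and $N_\Phi$ for the gauge norm. Suppose that $\|(h-\mu(h))^2\|_\Phi\le c_\Phi\mathcal E(h)$ for all $h$. If $g\in L^{\tilde\Psi}$ and $g^+\in L^\Psi$, take
$$M=c_\Phi N_\Psi(g^+).$$

### Previous proofs

Lezaud [2] proved the inequality for bounded $g$ by Kato's perturbation theory.

Gao, Guillin and Wu prove (2) by a short centering argument. To pass from (2) to a probability bound, they quote a deviation theorem of Wu [3], which carries the whole probabilistic content of their proof. For a bounded potential $V$, Wu's method identifies the generator $L+V$ of the Feynman–Kac semigroup and applies the Lumer–Phillips theorem. The shortest account of the bounded case that I know is by Birrell and Rey-Bellet [5, §3].

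For unbounded $V$, which is the point of Theorem 1, $L+V$ is no longer a bounded perturbation of $L$, and a further argument is needed. Simply truncating $V$ from below increases it, and can destroy the required inequality $\mu(Vh^2)\le\mathcal E(h)$. Case (c) rests on a second quoted result, a lemma from large deviation theory [4, Lemma 5.6].

Two more recent methods apply also to non-reversible processes, but do not give Theorem 1. Huang and Li [6] use an elementary differential inequality for the moment generating function. They need $g$ bounded, and obtain a multiple of $c_P\|g\|_2\|g\|_\infty$ in place of $\sigma^2$. Zhu [7] uses resolvent estimates and recovers the Poincaré and Sobolev cases up to numerical constants.

### What is new

The contribution is the proof. Both quoted results are replaced by one elementary limit, Lemma 2.

| Step | In [1] | Here |
|---|---|---|
| From an energy bound to a tail bound | Wu's theorem for unbounded potentials | Lemma 2 at the midpoint of the path |
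| Lyapunov case | A large deviation lemma | Lemma 2 and $2ab\le a^2+b^2$ |
| Poisson case | Separate diffusion and jump estimates | One identity and Cauchy–Schwarz |
| Variance when $g\notin L^2$ | Approximation in an Orlicz space | The midpoint cut again |

The simplification comes from differentiating a scalar function and allowing its derivative to be $-\infty$. The operator $L+V$ is never constructed, no domain has to be identified, and the negative part of $g$ is never approximated.

I keep from [1] the centering step (4), the variance bound for $g\in L^2$, and the short estimates in cases (a), (b), (e) and (f). All are proved again below. The quantity shown to decrease is the same $L^2$ norm as in Wu's method. Reflecting a reversible path is a classical device, known as reflection positivity.

## 2. The main argument

We use two elementary facts. Let $F\in L^1(\mu)$ and $A_t=\int_0^tF(X_s)\,ds$.

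**Continuity.** As $\delta\downarrow0$, both $F(X_\delta)$ and $A_\delta/\delta$ tend to $F(X_0)$ in $L^1(\mathbb P)$. For bounded continuous $F$ this follows from right continuity of the paths. The general case follows by density and stationarity.

**Reversal.** The triples $(X_0,A_t,X_t)$ and $(X_t,A_t,X_0)$ have the same law. Indeed, symmetry makes the finite-dimensional distributions invariant under $s\mapsto t-s$, and by Continuity $A_t$ is an $L^1$ limit of Riemann sums.

**Lemma 2.** *Let $V\in L^1(\mu)$ be bounded above, let $A_t=\int_0^tV(X_s)\,ds$, and let $h$ be bounded and measurable. Then*

$$
\lim_{\delta\downarrow0}\frac{\mathbb E\big[h(X_0)e^{A_\delta}h(X_\delta)\big]-\mu(h^2)}{\delta}=\mu(Vh^2)-\mathcal E(h)\in[-\infty,\infty).
$$

*Proof.* By stationarity, the quotient equals

$$
\mathbb E\Big[\frac{A_\delta}{\delta}\cdot\frac{e^{A_\delta}-1}{A_\delta}\,h(X_0)h(X_\delta)\Big]-\frac1{2\delta}\,\mathbb E\big(h(X_\delta)-h(X_0)\big)^2,
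$$

where $(e^a-1)/a$ is read as $1$ at $a=0$. In the first term, $A_\delta/\delta\to V(X_0)$ in $L^1$. The remaining factor tends to $h(X_0)^2$ in probability. It is also uniformly bounded for $\delta\le1$, because $(e^a-1)/a$ is bounded on every half-line $(-\infty,n]$. So the first term tends to $\mu(Vh^2)$. The second is handled by (1). ∎

Call $w$ a *test function* if it is bounded, $\mu(w)=0$ and $\mathcal E(w)<\infty$.

**Proposition 3.** *Let $v,M\in[0,\infty)$. Suppose that every test function satisfies*

$$
\mu(gw)^2\le\frac v2\,\mathcal E(w), \tag{V}
$$

$$
\mu(gw^2)\le M\,\mathcal E(w). \tag{M}
$$

*Then $\mathrm B(v,M)$ holds, and so does (2) with $v$ in place of $\sigma^2$. Moreover, if $\lambda>0$ and $\lambda M<1$, then*

$$
\mathbb E_\beta e^{\lambda S_t}\le\Big\|\frac{d\beta}{d\mu}\Big\|_2\,e^{t\psi},\qquad\psi=\frac{\lambda^2v}{2(1-\lambda M)}. \tag{3}
$$

*Proof.* **Centering.** Let $h$ be bounded with $\mathcal E(h)<\infty$, and write $h=a+w$ with $a=\mu(h)$. Since $\mu(g)=0$ and $a^2\le\mu(h^2)$,

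$$
\mu(gh^2)=2a\,\mu(gw)+\mu(gw^2)\le\sqrt{2v\,\mu(h^2)\,\mathcal E(h)}+M\mathcal E(h). \tag{4}
$$

Taking $h=\min(\sqrt{d\nu/d\mu},n)$ and letting $n\to\infty$ gives (2). Also, by (4) and the arithmetic–geometric mean inequality,

$$
\lambda\mu(gh^2)-\mathcal E(h)\le\psi\,\mu(h^2). \tag{5}
$$

This is trivially true when $\mathcal E(h)=\infty$, so it holds for every bounded $h$.

**The cut.** Fix $n\ge1$ and put

$$
V=\lambda\min(g,n)-\psi,\qquad A_t=\int_0^tV(X_s)\,ds,\qquad m(t)=\mathbb Ee^{A_t},\qquad h_t(x)=\mathbb E_xe^{A_t}.
$$

Each $h_t$ is bounded, and $m$ is continuous by dominated convergence.

Cut $[0,2t+\delta]$ into pieces of lengths $t,\delta,t$, and condition on the middle piece of the path. By the Markov property the two outer pieces are then independent, and the last contributes the factor $h_t(X_{t+\delta})$. By Reversal the first contributes $h_t(X_t)$. Hence, by stationarity,

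$$
m(2t+\delta)=\mathbb E\big[h_t(X_0)\,e^{A_\delta}\,h_t(X_\delta)\big],\qquad m(2t)=\mu(h_t^2).
$$

By Lemma 2 and (5), the right derivative of $m$ at $2t$ is

$$
\mu(Vh_t^2)-\mathcal E(h_t)\le0 .
$$

A continuous function whose right derivative lies everywhere in $[-\infty,0]$ is nonincreasing. Thus $\mu(h_t^2)=m(2t)\le m(0)=1$. Cauchy–Schwarz gives $\mathbb E_\beta e^{A_t}=\beta(h_t)\le\|d\beta/d\mu\|_2$, and monotone convergence as $n\to\infty$ gives (3).

**Markov's inequality.** By (3), the event $S_t/t>(\psi+u)/\lambda$ has $\mathbb P_\beta$-probability at most $\|d\beta/d\mu\|_2\,e^{-tu}$. For $\lambda=1/(M+\varepsilon)$, the threshold equals

$$
\frac v{2\varepsilon}+\varepsilon u+Mu.
$$

Take $\varepsilon=\sqrt{v/(2u)}$, or let $\varepsilon\downarrow0$ if $v=0$. ∎

It remains to check (V) and (M).

## 3. Proof of cases (a)–(e)

**Condition (V).** Since $g\in L^2$, the Poincaré inequality makes $G=\int_0^\infty P_sg\,ds$ converge in $L^2$, and $-LG=g$. From $\mathbb ES_t^2=2\int_0^t(t-s)\mu(gP_sg)\,ds$ we get $\sigma^2=2\mu(gG)=2\mathcal E(G)$. As $\mu(gw)=\mathcal E(G,w)$, Cauchy–Schwarz gives (V) with $v=\sigma^2$.

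**Condition (M).** By homogeneity, consider a test function with $\mu(w^2)=1$. Then $\eta:=\mathcal E(w)\ge1/c_P$. In each case we prove

$$
\mu(gw^2)\le\theta(\eta),\qquad\text{where }\theta(\eta)/\eta\text{ is nonincreasing.}
$$

This gives (M) with $M=c_P\,\theta(1/c_P)$, which is the constant stated in Theorem 1.

**(a)** Take $\theta(\eta)=\|g^+\|_\infty$.

**(b)** Jensen's inequality for the probability measure $w^2\mu$ gives

$$
s\,\mu(gw^2)-\operatorname{Ent}_\mu(w^2)=\int_{\{w\ne0\}}\log\Big(\frac{e^{sg}}{w^2}\Big)w^2\,d\mu\le\Lambda(s).
$$

Since $\Lambda(s)\ge s\mu(g)=0$, we may take $\theta(\eta)=(\Lambda(s)+2c_{LS}\eta)/s$. Then take the infimum of the resulting constants over $s$.

**(c)** Let $V=\min(\phi,n)-b$ and $A_t=\int_0^tV(X_s)\,ds$, so that $LU+VU\le0$. For the version of $U(X_t)$ given by the hypothesis, the product rule yields

$$
d\big(e^{A_t}U(X_t)\big)=e^{A_t}\,dN_t+e^{A_t}(LU+VU)(X_t)\,dt.
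$$

Put $\rho_t=U(X_t)/U(X_0)$. Then $e^{A_t}\rho_t$ is a nonnegative local supermartingale starting at $1$, so $\mathbb E[e^{A_\delta}\rho_\delta\mid X_0]\le1$. We now argue as in Schur's test:

$$
\begin{aligned}
\mathbb E\big[w(X_0)e^{A_\delta}w(X_\delta)\big]
&\le\tfrac12\,\mathbb E\big[e^{A_\delta}\big(w(X_0)^2\rho_\delta+w(X_\delta)^2/\rho_\delta\big)\big]\\
&=\mathbb E\big[w(X_0)^2e^{A_\delta}\rho_\delta\big]\le\mu(w^2).
\end{aligned}
$$

The equality is Reversal. Lemma 2 gives $\mu(Vw^2)\le\mathcal E(w)$. Letting $n\to\infty$,

$$
\mu(\phi w^2)\le\mathcal E(w)+\mu(bw^2). \tag{6}
$$

Take $\theta(\eta)=K(\eta+b)$.

**(d)** Since $w$ is bounded, $\mathcal E(w^2)<\infty$. We have the identity

$$
\mathcal E(G,w^2)=2\mu\big(w\,\Gamma(G,w)\big).
$$

For $\Gamma_0$ this is the chain rule. For $\Gamma_1$, write $w(y)^2-w(x)^2=(w(x)+w(y))(w(y)-w(x))$. The summands $w(x)$ and $w(y)$ contribute equally, because $\mu(dx)J(x,dy)$ is symmetric. Now Cauchy–Schwarz gives

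$$
\mu(gw^2)=\mathcal E(G,w^2)\le2\sqrt\gamma\;\mu\big(|w|\sqrt{\Gamma(w,w)}\big)\le2\sqrt{\gamma\eta}=:\theta(\eta).
$$

**(e)** Let $\nu=w^2\mu$, so that $I(\nu)=\mathcal E(|w|)\le\eta$. Integrating $g(x)\le g^*(y)+c(x,y)$ against couplings of $\nu$ and $\mu$ gives

$$
\mu(gw^2)\le\mu(g^*)+T_c(\nu,\mu)\le\mu(g^*)+\alpha^{-1}(\eta)=:\theta(\eta).
$$

This $\theta$ is concave and $\theta(0)=\mu(g^*)\ge\mu(g)=0$. Hence $\theta(\eta)/\eta$ is nonincreasing. ∎

## 4. Proof of case (f)

We use Hölder's inequality $|\mu(fh)|\le\|f\|_\Phi N_\Psi(h)$ and the standard comparison $N_\Phi\le\|\cdot\|_\Phi\le2N_\Phi$. Both hold for every conjugate pair of Young functions [10]. For a test function $w$ they give

$$
\mu(gw^2)\le N_\Psi(g^+)\,\|w^2\|_\Phi\le c_\Phi N_\Psi(g^+)\,\mathcal E(w),
$$

$$
\mu(gw)^2\le\|g\|_{\tilde\Psi}^2\,N_{\tilde\Phi}(w)^2=\|g\|_{\tilde\Psi}^2\,N_\Phi(w^2)\le c_\Phi\|g\|_{\tilde\Psi}^2\,\mathcal E(w).
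$$

So Proposition 3 applies with the stated $M$ and with $v$ the least constant in (V), which is finite. We only have to show that $\sigma^2$ exists and equals $v$, although $g$ need not be in $L^2$.

Since $\mathbb ES_t=0$, Fatou's lemma and (3) give

$$
\mathbb ES_t^2\le\liminf_{\lambda\downarrow0}\frac2{\lambda^2}\,\mathbb E\big[e^{\lambda S_t}-1-\lambda S_t\big]\le vt.
$$

The next lemma gives $v\le\liminf_{t\to\infty}\mathbb ES_t^2/t$, and so completes the proof of Theorem 1. For $g\in L^2$ it goes back to Kipnis and Varadhan [8]. It does not use the Poincaré inequality.

**Lemma 4.** *If $S_t\in L^2(\mathbb P)$ for all $t$ and $v_0=\liminf_{t\to\infty}\mathbb ES_t^2/t$ is finite, then (V) holds with constant $v_0$.*

*Proof.* Fix a test function $w$ and put $Q(t)=\mathbb E\big(w(X_0)+S_t+w(X_t)\big)^2$. Cut $[0,2t]$ in the middle, setting

$$
Z=2w(X_t),\qquad R=w(X_0)+S_t-w(X_t),\qquad R'=w(X_{2t})+(S_{2t}-S_t)-w(X_t).
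$$

Given $X_t$, the variables $R$ and $R'$ are independent and, by Reversal, have the same law. Therefore

$$
Q(2t)-2Q(t)+Q(0)=\mathbb E\big[(Z+R+R')^2-(Z+R)^2-(Z+R')^2+Z^2\big]=2\,\mathbb E[RR']\ge0.
$$

Thus $(Q(t)-Q(0))/t$ does not increase when $t$ is halved. Take $\delta=2^{-k}t$, expand $Q(\delta)$ and discard the term $\mathbb ES_\delta^2$:

$$
\frac{Q(t)}t\ge\frac{Q(\delta)-Q(0)}\delta\ge2\,\mathbb E\Big[\frac{S_\delta}\delta\big(w(X_0)+w(X_\delta)\big)\Big]-\frac1\delta\,\mathbb E\big(w(X_\delta)-w(X_0)\big)^2 .
$$

As $k\to\infty$, the right side tends to $4\mu(gw)-2\mathcal E(w)$. Since $w$ is bounded, $\liminf_{t\to\infty}Q(t)/t=v_0$. Hence $4\mu(gw)-2\mathcal E(w)\le v_0$. Applying this to all real multiples of $w$ gives (V). ∎

## 5. Without the Poincaré inequality

Besides Theorem 1, the arXiv version of [1] contains a supplementary statement, Theorem 6.1. It needs a correction.

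Its hypotheses are those of (c), with $b$ replaced by $b1_C$ for a set $C$ with $\mu(C)>0$. It assumes $g\in L^2$ and $\sigma^2<\infty$, and replaces the Poincaré inequality by the local inequality

$$
\mu(h^21_C)\le\kappa\,\mathcal E(h)\qquad\text{whenever }\mu(h1_C)=0.
$$

It asserts $\mathrm B(\sigma^2,M_0)$ with $M_0=K(1+b\kappa)$. The proof there centers $h$ at $\mu(h1_C)$, whereas the local inequality requires $\mu(h1_C)/\mu(C)$.

**Counterexample.** On $\{0,1\}$, take $\mu(\{0\})=1/8$, $Lf=\mu(f)-f$, $C=\{0\}$ and $g=1_C-1/8$. Then $\sigma^2=7/32$, and the local inequality holds for every $\kappa>0$. For any $b>1$, the hypotheses hold with

$$
U=(1,2),\qquad\phi=\Big(b-1,\frac1{16}\Big),\qquad K=\frac7{8(b-1)},\qquad\kappa=\frac1b.
$$

As $b\to\infty$ we have $M_0\to0$. The assertion with $u=1$ would therefore give $\mathbb P(S_t/t>\sqrt7/4)\le e^{-t}$ for all $t$. But the process stays at $0$ throughout $[0,t]$ with probability $\frac18e^{-7t/8}$, and then $S_t/t=7/8>\sqrt7/4$. This is a contradiction for large $t$.

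**Proposition 5.** *Under the hypotheses above, $\mathrm B(\sigma^2/\mu(C),M_0)$ holds. If in addition $g_C=1_C/\mu(C)-1$ has finite asymptotic variance $\sigma_C^2$, then $\mathrm B(\sigma^2,M_0+\sigma\sigma_C)$ holds.*

*Proof.* Lemma 4 gives (V) with $v=\sigma^2$, and (V) is unaffected by adding a constant to $w$. The proof of (6) works for every bounded $w$ and with $b1_C$ in place of $b$. With the local inequality, it gives $\mu(gw^2)\le M_0\mathcal E(w)$ for bounded $w$ of finite energy with $\mu(w1_C)=0$.

For the first claim, center $h$ at $a=\mu(h1_C)/\mu(C)$. Since $a^2\le\mu(h^2)/\mu(C)$, we obtain (4) with $v=\sigma^2/\mu(C)$ and $M=M_0$. The rest of the proof of Proposition 3 uses only (4).

For the second claim, let $w$ be a test function and put $a=\mu(w1_C)/\mu(C)=\mu(g_Cw)$. Lemma 4, applied to both $g$ and $g_C$, gives

$$
\mu(gw^2)=\mu\big(g(w-a)^2\big)+2\mu(g_Cw)\,\mu(gw)\le(M_0+\sigma\sigma_C)\,\mathcal E(w).
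$$

Now apply Proposition 3. ∎
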